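# Hidden isometries of gauged sigma models: the local structure of transverse generalized metrics

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the local structure of smooth transverse generalized metrics, with no assumption on the rank of the anchor. The target splits canonically into submanifolds that no classical string can leave. On each of them the theory is locally an ordinary gauging of isometries with a BF term. We also prove that every module singular Riemannian foliation is locally generated by translations and linear rotations. Thus, in both settings, gauging "without symmetry" has a hidden symmetry.

## 1. Introduction

Kotov and Strobl [KS1] observed that a sigma model can be gauged along a singular foliation that is not generated by isometries. Chatzistavrakidis, Deser, Jonke and Strobl [CDJS] extended this to two-dimensional models with a Wess–Zumino term. Ševera and Strobl [SS] identified the underlying geometry, as follows.

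Let $E$ be an exact Courant algebroid with anchor $\rho$ over an $n$-manifold $M$. A *small Dirac structure* is an isotropic involutive subbundle $D\subset E$. A *transverse generalized metric* is a rank $n$ subbundle $W$ such that $D\subset W\subset D^\perp$, the quotient $W/D$ is positive definite, and $[\Gamma D,\Gamma W]\subset\Gamma W$. A generalized metric $V$ satisfies the gauging conditions of [CDJS] exactly when $V_D=D\oplus(V\cap D^\perp)$ is a transverse generalized metric.

These theories were introduced to describe strings on singular quotients. The basic question is what they look like at the singularities, and whether they differ there from gaugings of isometries.

### Previous results

* If $\rho|_D$ is injective, $W$ amounts to a metric and a closed 3-form on the local leaf space [SS, Proposition 1].
* For the gauge theories proposed for "T-duality without isometry", Bouwknegt, Bugden, Klimčík and Wright [BBKW] found a hidden isometry. There an extra Lagrange multiplier forces the connection in the gauging conditions to be flat. No flatness is available in general.
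* The singular foliations that can be gauged by minimal coupling are the *module singular Riemannian foliations*. They are singular Riemannian foliations in Molino's sense [KS2, NS1]. Nahari and Strobl asked whether the converse holds at the level of leaves, and gave a counterexample in the real analytic category [NS2].
* Molino's foliations have semi-local models. They agree with their linearization along a closed leaf precisely when the infinitesimal foliation is homogeneous; see [MR, MRS]. Homogeneity is a hypothesis in these results.

I know of no earlier normal form for transverse generalized metrics at general singular points, and no earlier linearization theorem for module singular Riemannian foliations.

### New results

Let $\mathfrak g\subset\mathfrak{so}(r)$ be a Lie subalgebra. It acts on
$$M_0=\mathbb R^\ell\times\mathbb R^r\times\mathfrak g^*\ni(z,x,\mu)$$
by rotations of $x$ and the coadjoint action on $\mu$. Denote the generating vector fields by $X_\xi$. In the untwisted Courant algebroid of $M_0$, put
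$$D_0=\operatorname{span}\{\partial_{z_i},\ X_\xi+d\langle\mu,\xi\rangle\ :\ \xi\in\mathfrak g\}.$$
Let $V$ be the graph of $g+B$, where the metric $g$ and the 2-form $B$ are invariant under all $\partial_{z_i}$ and $X_\xi$. We call the germ of $(D_0,V_{D_0})$ at the origin a *standard model*. Its action is the minimally coupled action of $(g,B)$ plus the BF term $\int\langle\mu,F_A\rangle$.

**Theorem A.** *Let $(E,D,W)$ be any smooth transverse generalized metric.*

1. *The singular distribution $\mathcal S$ spanned by the fields $\rho a$ and $[\rho a,\rho b]$, for $a,b\in\Gamma D^\perp$, is integrable. That is, $M$ is partitioned into connected immersed submanifolds $S$, called sectors, with $T_mS=\mathcal S_m$.*
2. *Each sector inherits a transverse generalized metric*
$$E_S=\rho^{-1}(TS)/\operatorname{Ann}TS,\qquad D_S=D/\operatorname{Ann}TS,\qquad W_S=W/\operatorname{Ann}TS.$$
*Near every point of $S$, it is isomorphic to a standard model.*
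3. *Let $V_D=W$. Every classical solution of the gauged sigma model of $(E,V,D)$ on a connected worldsheet lies in one sector. Locally on that sector, the action becomes that of a standard model after an invertible redefinition of the gauge fields.*

In particular, if $\rho(\Gamma D^\perp)$ is bracket generating at a point, it is so in at most two steps, and $(E,D,W)$ itself is a standard model there.

Part 1 fails without $W$. On $\mathbb R^2$ take $D=\operatorname{span}(\chi(x)\partial_x+d\mu)$, with $\chi$ arbitrary. Then $\rho(D^\perp)$ is spanned by $\partial_x$ and $\chi\partial_\mu$.

Part 2 fails without passing to sectors. On $\mathbb R^2$ take
$$D=\operatorname{span}(\mu\partial_\theta+d\mu),\qquad W=D\oplus\operatorname{span}(\partial_\theta+d\theta-\mu\partial_\mu).$$
The anchor of any generator of $D$ has a nonzero nilpotent linear part at $\mu=0$, so it is never a Killing field. The sectors are $\{\mu>0\}$, $\{\mu=0\}$ and $\{\mu<0\}$.

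The second theorem treats minimal coupling along an arbitrary *singular foliation* $\mathcal F$, meaning a locally finitely generated involutive subsheaf of the vector fields $\mathfrak X$. Put $J(\mathcal F)=\mathcal F\otimes\mathfrak X+\mathfrak X\otimes\mathcal F$. The gauging condition [KS2, CDJS] for $\mathbf e=g+B$ is equivalent to
$$\mathcal L_X\mathbf e^{-1}\in J(\mathcal F)\quad\text{for all }X\in\mathcal F.\tag{1}$$
For $B=0$ this defines a module singular Riemannian foliation.

**Theorem B.** *Assume (1). Around every point there are coordinates $(z,x)\in\mathbb R^\ell\times\mathbb R^q$ and a subalgebra $\mathfrak g\subset\mathfrak{so}(q)$ with the following properties.*

1. *The module $\mathcal F$ is generated by the $\partial_{z_i}$ and the linear vector fields of $\mathfrak g$. If $\ell=0$ and $B=0$, one can take $x$ to be normal coordinates of $g$.*
2. *These generators preserve a tensor $\mathbf e'=g'+B'$ with $g'$ Riemannian and $\mathbf e'^{-1}-\mathbf e^{-1}\in J(\mathcal F)$. If $B=0$, then $B'=0$.*
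3. *After an invertible redefinition of the gauge fields, the minimally coupled action is the ordinary gauging of these symmetries of $\mathbf e'$. For $B=0$ this holds in every worldsheet dimension.*

**Corollary.** *Consider a singular Riemannian foliation of Euclidean $\mathbb R^q$ having $\{0\}$ as a leaf. Its leaves are those of a smooth module singular Riemannian foliation if and only if they are the orbits of a connected subgroup of $SO(q)$.*

This follows from Theorem B(1), since such a foliation has its leaves in spheres and is invariant under homotheties [Mo]. The converse is immediate. Every inhomogeneous example, such as the octonionic Hopf foliation, therefore answers the question of Nahari and Strobl negatively in the smooth category.

The normal forms are local. As in [SS], Theorem A takes $D$ to be a subbundle. We do not treat non-minimal couplings along singular submodules of $\Gamma E$.

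The proof of Theorem A has two main ingredients. One is a trace identity which forces a third-order bracket to vanish (§3). The other is the evolution of strings that start collapsed at a point (§4), which replaces the exponential map.

## 2. Preliminaries

We regard $T^*M$ as the subbundle $\ker\rho$ of $E$. In a splitting, $\langle X+\alpha,Y+\beta\rangle=\alpha(Y)+\beta(X)$ and
$$[X+\alpha,Y+\beta]=[X,Y]+\mathcal L_X\beta-\iota_Yd\alpha+H(X,Y,\cdot).$$
We have $[a,b]+[b,a]=d\langle a,b\rangle$. The operator $[a,\cdot]$ is a derivation of the bracket and the pairing. It generates a local flow of automorphisms of $E$.

Put $W_+=W$, $W_-=W^\perp$ and $Q_\pm=W_\pm/D$. Then $Q=D^\perp/D=Q_+\oplus Q_-$. The summands are positive and negative definite, each of rank $r=n-\operatorname{rk}D$. The formula $\nabla_da=[d,a]\bmod D$ defines a flat $D$-connection on $Q$ that preserves the pairing and both summands. Invariance of the pairing gives
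$$\langle d,[a,b]\rangle=\langle\nabla_da,b\rangle\qquad(d\in\Gamma D,\ a,b\in\Gamma D^\perp).\tag{2}$$
In particular,
$$[\Gamma W_+,\Gamma W_-]\subset\Gamma D^\perp.\tag{3}$$

**Isotropy.** At $m\in M$ put
$$\mathfrak g=D_m\cap T_m^*M,\qquad \nu=D_m^\perp\cap T_m^*M,\qquad K=\nu/\mathfrak g,\qquad \mathfrak n=\{\xi\in\mathfrak g:\nabla_\xi=0\text{ on }Q_m\}.$$
Then $\mathfrak g=\operatorname{Ann}\rho(D_m^\perp)$ and $\nu=\operatorname{Ann}\rho(D_m)$. By (2),
$$\mathfrak n=\operatorname{Ann}\mathcal S_m.\tag{4}$$

Extend $\xi\in\mathfrak g$ to $\tilde\xi\in\Gamma D$. Since $\rho\xi=0$, the value $[\tilde\xi,e](m)$ depends only on $e(m)$. For $e(m)=\theta\in\nu$, denote it by $\xi\theta$. It lies in $\nu$, because $\theta$ can be extended either as a 1-form or as a section of $D^\perp$. It is independent of $\tilde\xi$, because
$$[fd,e]=f[d,e]-(\rho e)(f)\,d+\langle d,e\rangle\,df.$$
Thus $\mathfrak g$ is a Lie algebra, and $\nu$ is a $\mathfrak g$-module containing the adjoint module.

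The subspace $K\subset Q_m$ is isotropic of dimension $r$. Hence both projections $K\to(Q_\pm)_m$ are isomorphisms of $\mathfrak g$-modules, and $\mathfrak n$ is the kernel of each of these three representations.

**Pullbacks** (cf. [BCG]). For $f:N\to M$, let $f^!E$ be $TN\oplus T^*N$ twisted by $f^*H$. This does not depend on the splitting. If $f$ is transverse to $\rho(D)$, put
$$f^!L=\{v+f^*\alpha:\ f_*v+\alpha\in L\},\qquad L=D,\ W_\pm,\ D^\perp.$$
By transversality, $TN\times_{TM}L$ is a vector bundle and maps isomorphically onto $f^!L$. Pairings are preserved, and brackets of $f$-related sections are $f$-related. So $(f^!E,f^!D,f^!W)$ is a transverse generalized metric, with quotient bundle $f^*Q$ and the pulled-back connection. The construction is compatible with composition.

## 3. Rigidity

For a Euclidean space $K$, call a linear map $T:K\to\mathfrak{so}(K)$ *cyclic* if
$$\langle T(a)b,c\rangle+\langle T(b)c,a\rangle+\langle T(c)a,b\rangle=0.$$
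The next lemma is in the spirit of Morimoto's vanishing theorem for sub-Riemannian prolongations [Mor].

**Lemma 1.** *Let $\mathfrak g$ be a real Lie algebra, and let $\nu$ be a finite-dimensional module containing the adjoint module. Suppose $K=\nu/\mathfrak g$ has an invariant Euclidean product. Let $\mathfrak n$ be the kernel of $\mathfrak g\to\mathfrak{so}(K)$. For $\xi\in\mathfrak n$, let $T_\xi(\theta)\in\mathfrak{so}(K)$ be the action of $\xi\theta\in\mathfrak g$. If every $T_\xi:K\to\mathfrak{so}(K)$ is cyclic, then $\mathfrak n\nu\subset\mathfrak n$.*

*Proof.* Put $\nu^{-1}=\nu$ and $\nu^i=\{\xi\in\mathfrak g:\xi\nu\subset\nu^{i-1}\}$ for $i\ge0$. This filtration is decreasing, with $\nu^0=\mathfrak g$ and $\nu^1=\mathfrak n$. Induction on $i+j$, using
$$[\xi,\eta]\theta=\xi(\eta\theta)-\eta(\xi\theta),\tag{5}$$
gives $\nu^i\nu^j\subset\nu^{i+j}$ for $i\ge0$ and $j\ge-1$.

Let $G_i=\nu^i/\nu^{i+1}$. Then $G_{-1}=K$, $G_0\subset\mathfrak{so}(K)$, $G_1=\{T_\xi\}$, and $G_i=0$ for large $i$. For $i\ge0$, the space $G_i$ embeds equivariantly in $\operatorname{Hom}(K,G_{i-1})$. So $G_0$ acts on each $G_i$ by operators that are skew for some Euclidean product. We must show that $G_1=0$.

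For $T\in G_1$ and $\theta\in K$, let $e_T:G_i\to G_{i+1}$ be the action of $T$, and let $f:G_i\to G_{i-1}$ be $\eta\mapsto\eta\theta$. Let $h$ be the action of $T(\theta)\in G_0$. By (5),
$$fe_T=e_Tf+h\quad\text{on }G_i,\ i\ge0.$$
Put $t_i(T)=\operatorname{tr}(fe_T|G_i)$. Since $h$ is traceless, $t_i(T)=t_{i-1}(T)$ for $i\geq 0$. Hence all $t_i(T)$ vanish, for every $T\in G_1$.

Now put $s_i=\operatorname{tr}(hfe_T|G_i)$. Since $he_T=e_Th+e_{hT}$, cyclicity of the trace gives
$$s_i=s_{i-1}+t_{i-1}(hT)+\operatorname{tr}(h^2|G_i)=s_{i-1}+\operatorname{tr}(h^2|G_i).$$
Therefore $s_{-1}=-\sum_{i\ge0}\operatorname{tr}(h^2|G_i)\ge0$.

In an orthonormal basis $(k_j)$ of $K$ we have $s_{-1}=-\sum_j\langle T(k_j)\theta,T(\theta)k_j\rangle$. Write $T_{ijl}=\langle T(k_i)k_j,k_l\rangle$ and sum over $\theta=k_i$. This gives $\sum T_{jil}T_{ijl}\le0$. On the other hand, contracting the cyclic identity with $T_{ijl}$ gives $\sum T_{ijl}^2=2\sum T_{jil}T_{ijl}$. So $T=0$. ∎

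**Proposition 2.** *At every $m\in M$ we have $\mathfrak n\nu\subset\mathfrak n$. Moreover $[\rho a,[\rho b,\rho c]](m)\in\mathcal S_m$ for all $a,b,c\in\Gamma D^\perp$.*

*Proof.* Let $\xi\in\mathfrak n$, and put $R(a,b,c)=\xi([\rho a,[\rho b,\rho c]](m))$. By (4), $R$ is tensorial. It is skew in $b,c$, and its cyclic sum vanishes by the Jacobi identity. By (3), it vanishes when $b\in W_+$ and $c\in W_-$. These properties imply that $R$ descends to $Q_m$, and that its only possibly nonzero components are those on $Q_+^{\otimes3}$ and $Q_-^{\otimes3}$.

Suppose $a(m)=\theta\in\nu$. Since $\rho a(m)=0$ and $[a,\tilde\xi]=-[\tilde\xi,a]$, invariance of the pairing and (2) give
$$R(\theta,b,c)=\langle[\tilde\xi,a],[b,c]\rangle(m)=\langle\nabla_{\xi\theta}b,c\rangle.\tag{6}$$
Identify $K$ with $(Q_+)_m$. Then (6) identifies $T_\xi$ with $R|_{Q_+^{\otimes3}}$, so $T_\xi$ is cyclic. Lemma 1 gives $\mathfrak n\nu\subset\mathfrak n$. By (6), $R(\theta,\cdot,\cdot)=0$ for all $\theta\in K$. Since $K$ projects onto both $Q_+$ and $Q_-$, we get $R=0$. ∎

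## 4. Strings issuing from a point

Fix subbundles $L_\pm\subset W_\pm$ with $L_+\oplus L_-=D^\perp$. Choose frames $u_\alpha$ of $L_+$ and $v_\beta$ of $L_-$ near $m$. Let $\Delta=\{0\le t\le s\le1\}$.

Consider a map $X:\Delta\to M$ with sections $f_+=a^\alpha u_\alpha$ and $f_-=b^\beta v_\beta$ along it. Let $F_\pm(s,t)$ be the local sections of $L_\pm$ with the same coefficients, taken constant on $M$. Put
$$Z=\partial_sF_--\partial_tF_++[F_+,F_-].$$
By (3), $Z(s,t)$ is a section of $D^\perp$. We call $(X,f_\pm)$ a *sheet* if
$$\partial_sX=\rho f_+,\qquad\partial_tX=\rho f_-,\qquad Z(s,t)\text{ vanishes at }X(s,t).\tag{7}$$

This notion does not depend on the frames. Indeed, suppose we add $\varphi u_\alpha$ to $F_+$, where $\varphi(s,t,X(s,t))=0$. Since $\langle L_+,L_-\rangle=0$, the value of $Z$ at $X$ changes by $-(\partial_t\varphi+\rho(F_-)\varphi)u_\alpha$, which is zero. The same argument applies to $F_-$. Hence automorphisms of $(E,L_+,L_-)$ map sheets to sheets.

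**Lemma 3.** *For small $p\in C^3([0,1],\nu)$ there is a unique small $C^3$ sheet with*
$$X(s,s)=m,\qquad (f_++f_-)(s,s)=p(s).$$
*It depends smoothly on $p$. If $p_\pm$ denote the components of $p$ in $L_\pm$, then $a(s,t)=p_+(s)+O(\|p\|^2)$.*

*Proof.* Use coordinates centred at $m$. Write $U=\rho u$, $U'=\rho v$ and $[u_\alpha,v_\beta]=c_{\alpha\beta}^\gamma u_\gamma+c'^{\,\delta}_{\alpha\beta}v_\delta$. The initial conditions, together with the first and third conditions of (7), read
$$X=\int_t^s aU(X)\,ds',\qquad b=p_-(t)-\int_t^s c'(X)(a,b)\,ds',\qquad a=p_+(s)-\int_t^s c(X)(a,b)\,dt'.$$
The first two integrands are evaluated at $(s',t)$ and the third at $(s,t')$. This is a smooth equation in the Banach space $C^3(\Delta)$. Its linearization in the unknowns at zero is $(X,a,b)\mapsto(X-\int aU(0),a,b)$, which is invertible. So the implicit function theorem applies.

It remains to check that $C=\partial_tX-bU'(X)$ vanishes. Since $\rho$ preserves brackets, the equations give $\partial_sC=a\,DU(X)\,C$. On the diagonal $C=-\rho p=0$. Hence $C=0$. ∎

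## 5. The sectors

**Proposition 4.** *The dimension of $\mathfrak n_m$ is constant along the integral curves of $\rho e$, whenever $e$ is a local section of $D$, or a local section of $W_\pm$ that is nowhere in $D$.*

*Proof.* Sections of $D$ generate automorphisms of $(E,D,W)$, which settles the first case. The cases of $W_+$ and $W_-$ are symmetric. So let $e$ be a section of a complement $L_+$ to $D$ in $W_+$, and put $L_-=W_-$. We first show that every sheet from Lemma 3 satisfies
$$\dim\mathfrak n_{X(1,0)}\ge\dim\mathfrak n_m.\tag{8}$$

The operators $\mathcal D_s=\partial_s+[F_+,\cdot]$ and $\mathcal D_t=\partial_t+[F_-,\cdot]$ act on $(s,t)$-dependent sections of $E$. By (7), they also act on sections along $X$. Their commutator is $[Z,\cdot]$.

Let $\xi\in\mathfrak n_m$. By Proposition 2, the equation $\lambda'(s)=\lambda(s)p(s)$ with $\lambda(0)=\xi$ has a solution in $\mathfrak n_m$. Place this solution on the diagonal. Extend it to a section $\lambda$ of $X^*D$ by requiring that $\mathcal D_s\lambda\in W_+=D\oplus L_+$ have no $D$-component. This is a linear ODE in $s$. Put
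$$w_0=\rho\lambda,\qquad w_+=\mathcal D_s\lambda\in L_+,\qquad w_-=\mathcal D_t\lambda\in L_-.$$
On the diagonal, $w_0=0$ and $w_++w_-=\lambda'-\lambda p=0$. So all three vanish there.

Extend $\lambda$ to a family $\Lambda(s,t)\in\Gamma D$. Along $X$ we have
$$\partial_sw_0=D(\rho F_+)\,w_0+\rho w_+,\qquad \mathcal D_sw_--\mathcal D_tw_+=[Z,\Lambda]=-[\Lambda,Z].$$
Since $Z$ vanishes at $X$, the last term is linear in $w_0$. Split the second equation into its $L_+$ and $L_-$ components. We find that $\partial_sw_0$, $\partial_tw_+$ and $\partial_sw_-$ are linear in $(w_0,w_+,w_-)$, with bounded coefficients. Gronwall's inequality in the variable $s-t$ gives $w_0=w_\pm=0$.

Thus $\lambda\in\mathfrak g_X$ everywhere, and $\mathcal D_s\lambda=\mathcal D_t\lambda=0$. It follows that
$$\partial_t\langle\lambda,[u_\alpha,u_\beta]\rangle=\langle\lambda,[[F_-,u_\alpha],u_\beta]\rangle+\langle\lambda,[u_\alpha,[F_-,u_\beta]]\rangle.$$
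By (2) and (3), this is a homogeneous linear ODE for the matrix of $\nabla_\lambda$ on $Q_+$. That matrix vanishes on the diagonal, hence everywhere. So $\lambda\in\mathfrak n_X$. The linear map $\xi\mapsto\lambda(1,0)$ is injective because $\mathcal D_s\lambda=0$. This proves (8).

Let $\nu'$ be a complement to $\mathfrak g$ in $\nu$. It projects isomorphically onto $(L_+)_m$. By Lemma 3 and the inverse function theorem, the map $p\mapsto a(\cdot,0)$ on $C^3([0,1],\nu')$ covers a neighbourhood of zero. Take $u_1=e$ and $a(\cdot,0)=(\varepsilon,0,\dots,0)$. Then $X(1,0)$ is the image of $m$ under the time $\varepsilon$ flow of $\rho e$, for any small $\varepsilon$ of either sign.

By (4), $\dim\mathfrak n$ is upper semicontinuous. So (8) is an equality for small $\varepsilon$, and $\dim\mathfrak n$ is locally constant along integral curves. ∎

**Proof of Theorem A(1).** By Sussmann's theorem [Su], the orbits of the vector fields in Proposition 4 are connected immersed submanifolds to which those fields are tangent. Locally these fields generate $\rho(\Gamma D^\perp)$.

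On an orbit $S$, Proposition 4 and (4) show that $\mathcal S$ is a subbundle of $TS$. By Proposition 2 and the Jacobi identity, this subbundle is involutive. Its Frobenius leaves are invariant under the flows that define $S$. So $S$ is a single leaf, and $TS=\mathcal S$. ∎

Along $S$ we have $\operatorname{Ann}TS=\mathfrak n\subset D$, and sections of $D^\perp$ have anchors tangent to $S$. Their brackets therefore restrict to $S$. This makes $(E_S,D_S,W_S)$ a transverse generalized metric, with quotient bundle $Q|_S$. Its isotropy algebra $\mathfrak g/\mathfrak n$ acts faithfully on $Q_m$. So it remains to prove Theorem A(2) when $\mathfrak n_m=0$.

## 6. The normal form

Assume $\mathfrak n_m=0$. Let $\mathbf Q=\mathbf Q_+\oplus\mathbf Q_-=\mathbb R^{r,r}$ and $\mathfrak o=\mathfrak o_+\oplus\mathfrak o_-=\mathfrak{so}(r)\oplus\mathfrak{so}(r)$.

### Step 1. Reduction to a Lie algebra action

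As in Molino's theory [Mo], let $\pi:P\to M$ be the bundle of pairs of orthonormal frames of $Q_+$ and $Q_-$. Each $a\in\mathbf Q$ gives a tautological section $\bar q(a)$ of $\pi^*Q$.

For $d=X+\alpha\in\Gamma D$, let $\hat X$ be the horizontal lift of $X$ determined by $\nabla_d$. Since $\nabla$ is flat, the sections $\hat X+\pi^*\alpha$ span an involutive subbundle $\tilde D$. We have $\pi^!D=\tilde D\oplus\mathfrak o$, where $\mathfrak o$ stands for the fundamental vector fields. These commute with the sections $\hat X+\pi^*\alpha$.

At a frame over $m$, the kernel of the anchor on $\tilde D$ is $\mathfrak n_m=0$. Near such a frame, let $\mathrm{pr}:P\to Y$ be the local leaf space of the regular foliation $\rho(\tilde D)$. Let $y$ be the image of the frame.

Choose a frame $\delta_i$ of $\tilde D$ whose anchors are coordinate fields along the leaves. The $\delta_i$ commute. Along a transversal, choose an isotropic splitting that sends $\rho\delta_i$ to $\delta_i$, and extend it by their flows. In this splitting $\tilde D=\ker d\,\mathrm{pr}$ and the 3-form is basic. So $\pi^!E=\mathrm{pr}^!E_Y$ for an exact Courant algebroid $E_Y$.

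The subbundles $\pi^!D$ and $\pi^!W$, the sections in $\mathfrak o$, and the sections $\bar q(a)$ are invariant under $\tilde D$ modulo $\tilde D$. They therefore descend. We obtain $(E_Y,D_Y,W_Y)$ with
$$\pi^!(E,D,W)=\mathrm{pr}^!(E_Y,D_Y,W_Y).\tag{9}$$
Here $D_Y$ is framed by a Lie algebra of sections $\mathfrak o$, and $Q_Y$ is framed by $\bar q$, with $\nabla_\zeta\bar q(a)=\bar q(\zeta a)$.

In Steps 2–5, the symbols $\mathfrak g\subset\mathfrak o$, $\nu$ and $K$ refer to the point $y\in Y$. The task is to show that $\mathfrak g$ acts by isometries of some metric.

### Step 2. Invariant subbundles $L_\pm$

A *lift* is a linear map $q:\mathbf Q\to\Gamma D_Y^\perp$ that projects to $\bar q$. Its *torsion* $\langle[q(a),q(b)],q(c)\rangle$ is totally skew. Torsion-free lifts play the role of generalized Levi-Civita connections; compare [PS].

Adding $t\in C^\infty(Y,\operatorname{Hom}(\mathbf Q,\mathfrak o))$ to $q$ adds the cyclic sum of $\langle t(a)b,c\rangle$ to the torsion. This defines a surjection $\operatorname{Hom}(\mathbf Q,\mathfrak o)\to\Lambda^3\mathbf Q^*$ with kernel
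$$\mathfrak t=\{t_+\oplus t_-\ :\ t_\pm:\mathbf Q_\pm\to\mathfrak o_\pm\text{ cyclic}\}.$$
So torsion-free lifts exist, and any two differ by a $\mathfrak t$-valued function. Hence the subbundles
$$L_\pm=\mathfrak o_\pm\oplus q(\mathbf Q_\pm)$$
do not depend on the torsion-free lift $q$. They satisfy the hypotheses of §4.

The flows of $\mathfrak o$ rotate $\bar q$ by constant elements of $SO(r)\times SO(r)$. Up to these rotations they permute the torsion-free lifts. So they preserve $L_\pm$.

### Step 3. The module $\nu$ has an invariant Euclidean product

The algebra $\mathfrak g$ is the sum of its centre and a compact semisimple algebra. Its eigenvalues on $\mathfrak g$ and on $K$ are imaginary. It therefore suffices to show that each central element $\zeta$ acts semisimply on $\nu$.

Let $\mathcal L$ be the operator $[\zeta,\cdot]$ on $(D_Y^\perp)_y$, and let $\mathcal N$ be its nilpotent part. The operator $\mathcal L$ is semisimple on the subspace $\mathfrak o$ and on the quotient $\mathbf Q$. So $\mathcal N$ kills $\mathfrak o$ and takes values in $\mathfrak o$. As a polynomial in $\mathcal L$, it commutes with $\mathfrak g$ and maps $\nu$ into $\nu\cap\mathfrak o=\mathfrak g$.

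The values at $y$ of torsion-free lifts span $\mathbb Rq_y\oplus\mathfrak t$. By Step 2, this space is invariant under $q\mapsto\mathcal Lq-q\zeta$. It is then invariant under the nilpotent part of that operator, which is $q\mapsto\mathcal Nq$. Hence $\mathcal Nq_y=t_+\oplus t_-\in\mathfrak t$.

Apply Lemma 1 to the Lie algebra $\mathfrak g\oplus\mathbb R\mathcal N$ and its module $\nu\oplus\mathbb R\mathcal N$, where the last summand is trivial. The kernel of the action on $K\cong\mathbf Q_+$ is $\mathbb R\mathcal N$, and $T_{\mathcal N}=t_+$ is cyclic. The lemma gives $\mathcal N\nu\subset\nu\cap\mathbb R\mathcal N=0$, as required.

### Step 4. There is a $\mathfrak g$-equivariant lift

We construct a $\mathfrak g$-invariant splitting of $L_+\to Q_+$ near $y$. The construction for $L_-$ is symmetric. We may assume $r>0$.

For small $p\in C^3([0,1],\nu)$ and small $\zeta\in\mathfrak o$, take the sheet of Lemma 3 based at $y$. Put
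$$\Phi(p,\zeta)=\exp(\zeta)\cdot f_+(1,0)\in L_+,$$
where $\exp(\zeta)$ is the time one flow of $\zeta$. Let $\bar\Phi=(\varphi,\bar a)$ be its image in $Q_+=Y\times\mathbf Q_+$. By uniqueness in Lemma 3, $\Phi$ is $\mathfrak g$-equivariant.

**Claim.** *There is a finite-dimensional space $\mathcal C\subset C^\infty[0,1]$ such that the restriction of $\bar\Phi$ to $\mathcal P=(\mathcal C\otimes\nu)\oplus\mathfrak o$ is a submersion at points of $\bar\Phi^{-1}(y,0)$ arbitrarily close to $0$.*

We use a second-order argument familiar from control theory [AS]. Choose coordinates $(z,\mu)$ centred at $y$, with $\mu$ taking values in $\mathfrak g^*$ and $d_y\mu_\eta=\eta$ for $\eta\in\mathfrak g$. The derivative of $\varphi$ at $0$ is
$$\Psi_1(p,\zeta)=\rho\Big(\int_0^1p_+\,ds+\zeta\Big)\in\operatorname{Ann}\mathfrak g=\ker d_y\mu.$$
Hence $(\varepsilon^{-1}z\circ\varphi,\ \varepsilon^{-2}\mu\circ\varphi,\ \varepsilon^{-1}\bar a)(\varepsilon p,\varepsilon\zeta)$ extends smoothly to $\varepsilon=0$. Its value there is $\Psi=(\Psi_1,\Psi_2,\Psi_3)$, where $\Psi_2$ is quadratic and $\Psi_3=p_+(1)\bmod\mathfrak o$. By the implicit function theorem, it suffices to find a zero of $\Psi$ at which $d\Psi$ is onto.

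Choose a right inverse $\kappa:\mathbf Q_+\to\nu$ of the projection. Take $\zeta=0$ and $p=\kappa c'$, where $c$ is a loop in $\mathbf Q_+$ based at $0$. Since $U_\alpha\mu_\eta(y)=0$, expansion along the edge $t=0$ gives
$$\langle\Psi_2,\eta\rangle=\iint_{s<s'}p_+^\alpha(s)\,p_+^\beta(s')\,(U_\alpha U_\beta\mu_\eta)(y)\,ds\,ds'.$$
The part symmetric in $\alpha,\beta$ vanishes because $\int p=0$. By (2), the skew part gives
$$\langle\Psi_2,\eta\rangle=\tfrac12\int_0^1\langle\eta c,c'\rangle\,ds.$$

Choose $c$ so that it vanishes near the endpoints, satisfies $c(1-s)=c(s)$, and has image spanning $\mathbf Q_+$. Then $\Psi=0$. To see that $d\Psi$ is onto, use three kinds of variation.

* Varying $p(1)$ gives every value of $\Psi_3$.
* Varying $\zeta$ and $\int p$, with $p(1)$ fixed, gives every value of $\Psi_1$. This is because $\rho(W_+)=\rho(D_Y^\perp)=\operatorname{Ann}\mathfrak g$ at $y$.
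* A variation $\delta c$ supported in $(0,1)$ fixes $\Psi_1$ and $\Psi_3$, and changes $\langle\Psi_2,\eta\rangle$ by $\int\langle\eta\,\delta c,c'\rangle$. If this vanishes for all $\delta c$, then $\eta c'\equiv0$. Then $\eta=0$, because $\mathfrak g$ acts faithfully on $\mathbf Q_+$.

Finitely many such variations suffice. Take $\mathcal C$ to contain their components and those of $p$. This proves the claim.

By Step 3, $\mathfrak g$ acts orthogonally on $\mathcal P$. Let $\bar G$ be the compact closure of the group it generates. In a small ball of $\mathcal P$, the open set $\Omega$ where $\bar\Phi$ is a submersion is $\mathfrak g$-invariant. Its complement is closed, so $\Omega$ is also $\bar G$-invariant. Choose a $\bar G$-invariant function $\chi\ge0$ with compact support in $\Omega$, positive at a point given by the claim.

Integrate along the fibres of $\varphi$ against Lebesgue measure:
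$$\Theta=\varphi_*\big(\chi\;\Phi\otimes\bar\Phi\;d\mathrm{vol}_{\mathcal P}\big).$$
This is a smooth $\mathfrak g$-invariant density on $Y$ with values in $L_+\otimes Q_+$. Its image $\bar\Theta$ in $Q_+\otimes Q_+$ is positive definite at $y$, because $\bar a$ is a submersion on $\varphi^{-1}(y)\cap\Omega$. So $\Theta\bar\Theta^{-1}:Q_+\to L_+$ is a $\mathfrak g$-invariant splitting near $y$.

Combining the two signs, we obtain a lift $q$ with $[\xi,q(a)]=q(\xi a)$ for all $\xi\in\mathfrak g$.

### Step 5. An invariant slice

Consider the sections in $\mathfrak o$, the sections $q(a)$, and the brackets $[q(a),q(b)]$ for $a\wedge b\in\Lambda^2\mathbf Q_\pm$. By (2), these brackets pair perfectly with $\mathfrak o$. So these sections give a $\mathfrak g$-equivariant trivialization
$$E_Y\cong Y\times(\mathfrak o\oplus\mathbf Q\oplus\Lambda^2\mathbf Q_+\oplus\Lambda^2\mathbf Q_-).$$
Thus $E_Y$ has a $\mathfrak g$-invariant Euclidean fibre metric. Restricting it to $T^*Y$ gives an invariant Riemannian metric on $Y$.

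Let $i:N\hookrightarrow Y$ be the exponential image of a small ball in $\rho(\mathfrak o)_y^\perp$. It is $\mathfrak g$-invariant and transverse to $\rho(D_Y)$. Put $(E_N,D_N,W_N)=i^!(E_Y,D_Y,W_Y)$. By a dimension count, $D_N$ is framed by $\mathfrak g$. As a subquotient of $E_Y$, the bundle $E_N$ has an invariant Euclidean fibre metric.

Use this metric to choose invariant complements $C_\pm$ to $D_N$ in $(W_N)_\pm$. Also choose an invariant complement to $D_N$ in $(C_+\oplus C_-)^\perp$, and apply the canonical correction that makes it isotropic. This identifies $(C_+\oplus C_-)^\perp$ with $D_N\oplus D_N^*$. Let $V$ be the sum of $C_+$ and the graph of an invariant metric on $D_N$. Then $V$ is a $\mathfrak g$-invariant generalized metric with $V_{D_N}=W_N$.

It provides an invariant splitting of $E_N$, with an invariant 3-form $H$. In normal coordinates $\mathfrak g$ acts linearly, so the radial primitive of $H$ is invariant. Hence there is an invariant splitting with $H=0$.

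Write $\xi=X_\xi+\alpha_\xi$ in this splitting. Invariance means $d\alpha_\xi=0$, so $\alpha_\xi=d\mu_\xi$ with $\mu_\xi(y)=0$. The bracket relations give $X_\xi\mu_\eta=\mu_{[\xi,\eta]}$. The covectors $d_y\mu_\xi$ form the fibre $(D_N)_y$, so $\mu:N\to\mathfrak g^*$ is an equivariant submersion near $y$.

The module $\ker d_y\mu\cong K^*$ is Euclidean, faithful and of dimension $r$. The orthogonal projection of normal coordinates to it, together with $\mu$, gives equivariant coordinates with values in $\mathbb R^r\times\mathfrak g^*$. So $(E_N,D_N,W_N)$ is a standard model with $\ell=0$.

### Step 6. Return to $M$

Let $\sigma$ be a local section of $P$ through the chosen frame. Let $\mathfrak m$ be a complement to $\mathfrak g$ in $\mathfrak o$. Near $m$ we can write
$$\mathrm{pr}(\sigma(x))=\exp(\zeta(x))\,\psi(x),$$
with smooth maps $\zeta$ into $\mathfrak m$ and $\psi$ into $N$. Replacing $\sigma$ by $\sigma\exp(-\zeta)$, we get $\mathrm{pr}\circ\sigma=i\circ\psi$.

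The section $\sigma$ is transverse to the $\mathfrak o$-orbits, and $T_yY=T_yN\oplus\rho(\mathfrak o)_y$. So $\psi$ is a submersion near $m$. Pulling (9) back by $\sigma$ gives
$$(E,D,W)=\psi^!(E_N,D_N,W_N).$$
Write $\psi$ as a projection $\mathbb R^\ell\times N\to N$, and add $dz^2$ to the metric. The result is a standard model. This proves Theorem A(2). ∎

## 7. Singular foliations

We prove parts 1 and 2 of Theorem B. Put $G=\mathbf e^{-1}$. Its symmetric part is positive definite.

**Reduction to a fixed point.** We use the splitting theorem for singular foliations [AZ]. It states that locally $M=\mathbb R^\ell\times N$, and $\mathcal F$ is generated by the $\partial_{z_i}$ and a singular foliation $\mathcal F_N$ on $N$ whose generators $X_a$ vanish at the base point.

Let $G^N(z)$ be the $TN\otimes TN$ component of $G$. By (1), each $\partial_{z_i}G^N$ has the form $\sum(X_a\otimes Y^a+Y'^a\otimes X_a)$. Integration in $z$ gives $G-G^N(0)\in J(\mathcal F)$. Also $\mathcal L_{X_a}G^N(0)\in J(\mathcal F_N)$. So we may assume $\ell=0$, and add $\sum\partial_{z_i}\otimes\partial_{z_i}$ at the end.

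**Linearization.** Let $h$ be the symmetric part of $G$. Use normal coordinates $x$ for the metric $h^{-1}$, with dual coordinates $p$. By (1), $\mathcal L_{X_a}h$ vanishes at $0$. So the linear parts $A_a$ of the $X_a$ are skew. They span a subalgebra $\mathfrak g\subset\mathfrak{so}(q)$.

Put $P_a=p(X_a)$. By (1), the Poisson bracket of $\frac12h(p,p)$ with $P_a$ lies in the ideal generated by the $P_b$, as observed in [NS1]. So the $P_a$ satisfy a linear ODE along the geodesic flow. For the time one map $\Upsilon$ of that flow, near the zero covector at $0$, this gives
$$P_a\circ\Upsilon=\sum_bC_a^bP_b,$$
where $C$ is a smooth invertible matrix.

Take Hamiltonian vector fields of both sides at $(0,v)$. There all $P_b$ vanish, and the Hamiltonian field of $P_b$ is $(0,-A_b^Tv)=(0,A_bv)$. Since $\Upsilon$ is symplectic,
$$\mathrm{Ham}_{P_a}(\Upsilon(0,v))=\sum_bC_a^b(0,v)\,d\Upsilon(0,A_bv).$$
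In normal coordinates, the base point of $\Upsilon(0,v)$ is $v$. Projecting to the base gives
$$X_a(v)=\sum_bC_a^b(0,v)\,A_bv.$$
Since $C$ is invertible, the linear fields $A_bv$ generate $\mathcal F$. This proves part 1.

**Averaging.** Work on a small ball $U$. We use Malgrange's theorem [Ma]: a submodule of $C^\infty(U)^k$ generated by finitely many real analytic sections is closed. By part 1, it follows that $J(\mathcal F)$ is closed.

Integrating (1) gives $\gamma^*G-G\in J(\mathcal F)$ for all $\gamma\in\exp\mathfrak g$. The same then holds on the compact closure of the group generated by $\exp\mathfrak g$. Let $G'$ be the average of $G$ over this closure. Then $G'$ is invariant, its symmetric part is positive definite, and $G'-G\in J(\mathcal F)$. It is symmetric if $G$ is. Taking $\mathbf e'=G'^{-1}$ proves part 2. ∎

## 8. The actions

Choose a splitting in which $V$ is the graph of $\mathbf e=g+B$. Let $X_a+\alpha_a$ be the generators that are gauged; minimal coupling is the case $\alpha_a=0$. In null coordinates, with $DX=dX-A^aX_a$, the Lagrangian of [CDJS, SS] is the Wess–Zumino term plus
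$$L=\mathbf e(D_sX,D_tX)+A_s^a\,\alpha_a(\partial_tX)-A_t^a\,\alpha_a(\partial_sX)-A_s^aA_t^b\,\alpha_a(X_b).$$
A change of splitting adds the pullback of a 2-form to $L$, and the Wess–Zumino term compensates for it.

Put $\beta_a^+=\alpha_a+\mathbf e(\cdot,X_a)$ and $\beta_a^-=\alpha_a-\mathbf e(X_a,\cdot)$. Then
$$\partial L/\partial A_t^a=-\beta_a^+(D_sX),\qquad\partial L/\partial A_s^a=\beta_a^-(D_tX).\tag{10}$$

Suppose that a smooth path $\mathbf e_\tau$ satisfies
$$\dot{\mathbf e}=\beta_a^+\otimes\omega^a-\omega'^a\otimes\beta_a^-\tag{11}$$
for some 1-forms $\omega^a,\omega'^a$. By (10), $L$ is constant along the solutions of
$$\dot A_t^a=\omega^a(D_tX),\qquad\dot A_s^a=\omega'^a(D_sX).$$
These equations are linear in $(A,dX)$. Their time one flow is therefore an invertible redefinition of $A$ that identifies the Lagrangians of $\mathbf e_0$ and $\mathbf e_1$.

**Proof of Theorem B(3).** Interpolate linearly between $\mathbf e^{-1}$ and $\mathbf e'^{-1}$. Their difference lies in $J(\mathcal F)$, which gives (11). If $B=0$, we can take $\omega'=\omega$. The equation $\dot A=\omega(DX)$ then makes sense in every worldsheet dimension.

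The $\partial_{z_i}$ and a basis of $\mathfrak g$ have linearly independent classes in the fibre of the module $\mathcal F$ at the base point. So an invertible matrix of functions changes any system of generators into these fields together with some zeros. The gauge fields of the zero generators drop out of the action. ∎

**Proof of Theorem A(3).** By (10), the field equations for $A$ say that the lift of $D_sX$ to $V$ and the lift of $D_tX$ to $V^\perp$ lie in $D^\perp$. So $dX$ is the anchor of a smooth $D^\perp$-valued 1-form. By uniqueness for ODEs, $X$ stays in one sector $S$.

For maps into $S$, the components of $A$ in $\operatorname{Ann}TS$ drop out of $L$. What remains is the Lagrangian for $D_S$ and $\mathbf e|_{TS}$, whose transverse generalized metric is $W_S$. By Theorem A(2), it now suffices to show that two generalized metrics with the same $W$ can be joined by a path satisfying (11).

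A generalized metric with $V_D=W$ amounts to complements $C_\pm$ to $D$ in $W_\pm$, together with a positive definite complement to $D$ in $(C_+\oplus C_-)^\perp$. Each of these choices ranges over a convex set. So there is a path $V_\tau$ along which $W$ is fixed.

Let $w_\tau\in V_\tau\cap D^\perp$ be a smooth family, and let $w'\in V_\tau^\perp\cap D^\perp$. Then $\dot w\in W$ and $w'\in W^\perp$, so
$$\dot{\mathbf e}(\rho w,\rho w')=\langle\dot w,w'\rangle=0.$$
Thus $\dot{\mathbf e}$ vanishes on $\ker\beta^+\times\ker\beta^-$. The forms $\beta_a^+$ are pointwise independent, as are the $\beta_a^-$, because $D$ meets $V^\perp$ and $V$ trivially. This gives (11). ∎
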